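# The Cost of Negation in Bounded Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esparza, Ganty and Majumdar proved that multi-head pushdown automata are closed under Boolean operations, and have decidable emptiness, modulo every bounded expression $w_1^*\cdots w_n^*$. They determined the complexity of emptiness for one automaton, and asked whether their triply exponential bound for complementation is tight.

We determine the complexity of emptiness for arbitrary Boolean combinations, and with it that of inclusion, equivalence and universality. These problems are complete for $\Pi_2^{\mathrm{EXP}}=\mathrm{coNEXP}^{\mathrm{NP}}$. They are coNEXP-complete if the expression is letter-bounded or the number of heads is bounded. Hardness holds for one head, so equivalence of context-free subsets of $a_1^*\cdots a_n^*$ is coNEXP-complete.

In these two restricted cases, complementation costs exactly one exponential. In general it costs at most two. We show that two are necessary under a hardness assumption on unsatisfiability, and that an unconditional proof that one does not suffice would separate NP from coNP.

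## I. Introduction

In automata-based model checking, a specification describes either the forbidden or the permitted executions of a system. The first kind leads to a disjointness test, the second to an inclusion test. Both tests are undecidable for pushdown systems with pushdown specifications. *Bounded verification* recovers decidability by examining only the executions in a bounded expression $\bar w=w_1^*\cdots w_n^*$.

Esparza, Ganty and Majumdar [1] showed that multi-head pushdown automata (MHPDAs) are *perfect* for this purpose: modulo $\bar w$, they are closed under Boolean operations and have decidable emptiness. Emptiness is coNEXP-complete, and coNP-complete if every $w_i$ is a letter. This settles disjointness. Inclusion needs negation, and the complement built in [1] has triply exponential size (doubly exponential in the letter-bounded case). The tightness of these bounds is left open there.

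Later work on Presburger arithmetic helps. The quantifier elimination of Haase, Krishna, Madnani, Mishra and Zetzsche [2], inserted into the construction of [1], removes one exponential from both bounds. It also places inclusion in co2NEXP, as do the earlier results of [3], [4]. Inclusion is thus known to lie between coNEXP and co2NEXP.

We close this gap and study the optimality of complementation. The results are as follows.

| Restriction | Boolean emptiness, inclusion, equivalence, universality | Size of the complement |
|---|---|---|
| none | $\Pi_2^{\mathrm{EXP}}$-complete, hard for $(01)^*$ | doubly exponential, optimal under a hypothesis |
| letter-bounded | coNEXP-complete, hard for $a^*$ | exponential, optimal |
| at most $d$ heads, for any fixed $d\ge1$ | coNEXP-complete | exponential, optimal |

The coNEXP upper bounds and the size upper bounds in the table follow directly from [1] and [2], and we do not claim them as new. Our contributions are the $\Pi_2^{\mathrm{EXP}}$ upper bound, the lower bounds, and a proof that the hypothesis in the first row cannot be removed without separating NP from coNP.

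The upper bound rests on the following observation. An MHPDA translates into a grammar with exponentially many variables, but only polynomially many letters. As a result, every nonempty Boolean combination of MHPDAs contains a word of doubly exponential length, just as a single automaton does.

*Related work.* Decidability goes back to Ibarra [5]. Kopczyński [6] proved that Parikh images of grammars over a fixed alphabet, if different, differ on a vector with polynomially many bits. Theorem 1 follows his strategy of cutting the space into regions and finding periods within each region. We need, and prove, an explicit dependence on the alphabet size. Chistikov and Haase [7] give related bounds for semilinear sets.

Haase and Hofman [8], building on Grädel [9], proved coNEXP-completeness of equivalence for Parikh images. Our one-head lower bound strengthens the context-free case of their theorem to letter-bounded languages. Encoding assignments by residues is due to Stockmeyer and Meyer [10], and we use the variant with primes between cubes from [4]. Storing bits in head positions on $(01)^*$, in order to solve succinct knapsack problems, is an idea of [1].

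## II. Preliminaries

*Vectors.* We write $[a,b]$ for an interval of integers and $\|\cdot\|$ for the maximum norm. For finite $P\subseteq\mathbb N^D$, the sets $P^*$ and $\mathrm{cone}(P)$ consist of the linear combinations of $P$ with coefficients in $\mathbb N$ and in $\mathbb R_{\ge0}$, respectively. We use Cramer's rule and the theorems of Minkowski and Carathéodory [11].

*Complexity.* "Exponential" means $2^{s^{O(1)}}$. The class $\Sigma_2^{\mathrm{EXP}}$ is $\mathrm{NEXP}^{\mathrm{NP}}$, with exponentially long queries allowed. Equivalently, it consists of the languages $\{u:\exists x\,\forall y\ M(u,x,y)\}$, where $x,y$ are exponentially long and $M$ runs in deterministic exponential time (see [4]). The complementary class is $\Pi_2^{\mathrm{EXP}}$.

A *3CNF of order $m$* has $m$ clauses over variables $v_0,\dots,v_{m-1}$. Each clause has three literals, with repetitions allowed. The formula is *succinct* if $m$ is a power of two and it is given by a circuit mapping $j$ to the $j$-th clause. Satisfiability of succinct formulas is NEXP-complete [12]. The same Cook–Levin argument, applied to $M$ above, shows that the following *extension problem* is $\Sigma_2^{\mathrm{EXP}}$-hard: given a succinct formula, does some assignment to its first $m/2$ variables have no satisfying extension?

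*Presburger formulas.* Atoms are linear inequalities and congruences, and variables range over $\mathbb N$. We use two facts.

- **(P1)** Satisfiability of existential formulas is in NP, and a satisfiable one has a solution with polynomially many bits [13].
- **(P2)** From an existential formula one can compute in exponential time an equivalent quantifier-free formula with all constants in unary [2].

*Bounded expressions.* In $\bar w=w_1^*\cdots w_n^*$ all words $w_i$ are nonempty. The expression is *letter-bounded* if they are letters. We identify $\bar w$ with its language, and put $f(k)=w_1^{k_1}\cdots w_n^{k_n}$ for $k\in\mathbb N^n$.

## III. Models

A *$d$-HPDA* is a nondeterministic pushdown automaton with $d$ one-way heads on a common input, which is followed by an endmarker. A transition either reads one symbol with one head or reads nothing. The heads cannot sense each other. A run accepts if it ends in a final state and every head has read the endmarker. An MHPDA is a $d$-HPDA for some $d$. The size $|A|\ge d$ is the length of the encoding of $A$. Whenever we say that an automaton accepts, it first moves its remaining heads off the tape.

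The *Boolean emptiness problem* takes $\bar w$, MHPDAs $A_1,\dots,A_q$ and a Boolean combination of their languages. It asks whether the combination contains no word of $\bar w$. Inclusion and equivalence modulo $\bar w$ are special cases. Universality, which asks whether $\bar w\subseteq L(A)$, is a special case of each of them. We therefore prove upper bounds for Boolean emptiness and lower bounds for universality, and speak of *the four problems*.

Let $S(A)=\{k\in\mathbb N^n: f(k)\in L(A)\}$, and let $\hat k=(k,\dots,k)\in\mathbb N^{nd}$.

**Proposition 1** ([1, Props. 1–3, Thm. 2]). *Let $A$ be a $d$-HPDA and $s=|A|+|\bar w|$.*

(a) *There is a context-free grammar $G$ of size $s^{O(d)}$, over $nd$ letters, with $S(A)=\{k:\hat k\in\mathsf{Parikh}(L(G))\}$.*

(b) *An existential formula defining $S(A)$ can be computed in time $s^{O(d)}$.*

(c) *If $\bar w$ is letter-bounded, one can compute in exponential time a list of existential formulas, each of size $s^{O(1)}$, whose disjunction defines $S(A)$.*

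**Remark 1.** Given $A$ and $u$, the test $u\in L(A)$ is in NP. One guesses the order of the $d(|u|+1)$ reading moves, and what remains is an ordinary pushdown membership test.

**Remark 2.** A routine of size polynomial in $\log z$ can advance a head by exactly $z$ letters and leave the stack unchanged. It uses stack symbols $Z_j$, where $Z_{j+1}$ is replaced by $Z_jZ_j$, and $Z_0$ is popped while reading a letter.

## IV. Boolean Emptiness modulo Bounded Expressions

Fix $\bar w$ and automata $A_1,\dots,A_q$, of total size $s$. By adding idle heads, we may assume that each has exactly $d$ heads. Take the grammars of Proposition 1(a), with disjoint sets of variables and right-hand sides of length at most two. Let $V$ be the set of all their variables, and put
$$N=|V|\le s^{O(d)},\qquad D=nd,\qquad H=2^{N^2+N+1},\qquad \Delta=D!\,H^D .$$

### A. Basic sets

For $X\in V$, let $P_X$ be the set of Parikh vectors of the terminal words $uv$ with $X\Rightarrow^*uXv$ and $|uv|\le H$. For $T\subseteq V$, let $P_T=\bigcup_{X\in T}P_X$. A *basic set* is a set $b+P_T^*$ with $b\in[0,H]^D$ and $T\subseteq V$. The first lemma is the usual proof of Parikh's theorem.

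**Lemma 1.** *The Parikh image of each of the grammars is a union of basic sets.*

*Proof.* Take the sets $b+P_T^*$ for which $b$ is the Parikh vector of a derivation tree that has yield length at most $H$ and uses exactly the variables in $T$. Inserting pumps shows that these sets lie in the Parikh image.

Conversely, consider a tree that uses exactly $T$ and has a longer yield. It has a subtree of height exactly $N(N+1)+1$, counting variable nodes, and the yield of this subtree has length at most $H$. Some variable occurs $N+2$ times on a longest path of the subtree. This gives $N+1$ disjoint pumps.

Mark one occurrence of each variable of $T$ in the tree. Some pump contains no mark. Removing it preserves $T$ and subtracts an element of $P_T$ from the Parikh vector. Induction on the size of the tree completes the proof. ∎

**Lemma 2.** *Let $P\subseteq[0,H]^D$ and $H_1=(H+1)^D\Delta H$.*

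(a) *If $Q\subseteq P$ is linearly independent, then $\mathrm{cone}(Q)$ is defined by homogeneous inequalities with coefficients in $[-\Delta,\Delta]$. Moreover, there is $\delta_Q\in[1,\Delta]$ such that $\delta_Qy\in Q^*$ for every integer vector $y\in\mathrm{cone}(Q)$.*

(b) *Every $y\in P^*$ lies in $c+Q^*$ for some linearly independent $Q\subseteq P$ and some $c\in P^*$ with $\|c\|\le H_1$.*

*Proof.* (a) Complete $Q$ with unit vectors to an invertible matrix $M$, and let $\delta_Q=|\det M|$. The matrix $\delta_QM^{-1}$ has entries in $[-\Delta,\Delta]$. A vector $y$ is in $\mathrm{cone}(Q)$ iff $\delta_QM^{-1}y$ is nonnegative at the positions of $Q$ and zero elsewhere. Both claims follow.

(b) Write $y=\sum_{p\in P}\nu_pp$ with $\nu\in\mathbb N^P$ lexicographically least, and let $Q=\{p:\nu_p\ge\Delta\}$. If $Q$ were dependent, Cramer's rule would give a nonzero integer relation $\alpha$ on $Q$ with $\|\alpha\|\le\Delta$. One of $\nu+\alpha$ and $\nu-\alpha$ would then be a smaller representation of $y$. So $Q$ is independent, and we take $c=\sum_{p\notin Q}\nu_pp$. ∎

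### B. Cells and periods

Let $J=D\Delta(H+H_1)$. Two points of $\mathbb N^n$ are in the same *cell* if they satisfy the same linear inequalities with coefficients and constant in $[-J,J]$. Let $Q\subseteq[0,H]^D$ be independent and let $c'\in[0,H+H_1]^D$. By Lemma 2(a),
$$\text{the truth of }\ \hat k\in c'+\mathrm{cone}(Q)\ \text{ depends only on the cell of }k. \tag{1}$$

**Lemma 3.** *Every $k\in\mathbb N^n$ can be written as $k_0+\sum_{i=1}^n\lambda_ig_i$, with $\lambda_i\in\mathbb N$ and with $k_0,g_i\in\mathbb N^n$ of norm at most $(n+1)!\,(J+1)^n$, such that $k_0+\{g_1,\dots,g_n\}^*$ is contained in the cell of $k$.*

*Proof.* The cell is the set of integer points of a polyhedron in $\mathbb R_{\ge0}^n$, defined by inequalities with entries in $[-J-1,J+1]$. By Cramer's rule, its vertices, and suitable integer generators of its extreme rays, have norm at most $n!\,(J+1)^n$.

Hence $k=v+\sum_{i=1}^n\alpha_ig_i$, where $v$ is a convex combination of vertices, $\alpha_i\ge0$, and each $g_i$ is such a generator or zero. Put $\lambda_i=\lfloor\alpha_i\rfloor$ and $k_0=k-\sum_i\lambda_ig_i$. ∎

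The next lemma is where the small dimension is used. There are $2^N$ monoids $P_T^*$, but only $(N+1)^D$ of them are needed to find a common period.

**Lemma 4.** *For every $g\in\mathbb N^n$ there is $\mu\in[1,\Delta^{(N+1)^D}]$ with the following property. Suppose that all points $z+jg$, for $j\in\mathbb N$, lie in one cell, and put $y_j=\hat z+j\hat g$. Then for every $j\ge\Delta\mu$, the vectors $y_j$ and $y_{j+\mu}$ belong to the same basic sets.*

*Proof.* For each $U\subseteq V$ with $|U|\le D$ and $\hat g\in\mathrm{cone}(P_U)$, choose one independent $Q_U\subseteq P_U$ with $\hat g\in\mathrm{cone}(Q_U)$. Let $\mu$ be the product of the numbers $\delta_{Q_U}$. If $\hat g\in\mathrm{cone}(P_T)$, then Carathéodory's theorem shows that one of these sets $U$ is contained in $T$. Therefore, for all $T\subseteq V$,
$$\hat g\in\mathrm{cone}(P_T)\ \Longrightarrow\ \mu\hat g\in P_T^*. \tag{2}$$

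Let $Z=b+P_T^*$ be basic, and suppose $y_i\in Z$. By Lemma 2(b), $y_i\in b+c+Q^*\subseteq Z$ with $Q\subseteq P_T$ independent and $\|c\|\le H_1$. By (1), every $y_h$ lies in $b+c+\mathrm{cone}(Q)$. Dividing by $h$ and letting $h\to\infty$ gives $\hat g\in\mathrm{cone}(Q)$. So $\mu\hat g\in P_T^*$ by (2). Taking $i=j$, we see that $y_j\in Z$ implies $y_{j+\mu}\in Z$.

For the converse, take $i=j+\mu$ and $\delta=\delta_Q$. Since $j\ge\Delta\mu$, the index $i-\delta\mu$ is nonnegative. The vector
$$y_{i-\delta\mu}-b-c=(y_i-b-c)-\mu(\delta\hat g)$$
is an integer combination of $Q$, and it lies in $\mathrm{cone}(Q)$. As $Q$ is independent, it lies in $Q^*$. Thus $y_{i-\delta\mu}\in Z$. Adding $(\delta-1)\mu\hat g\in P_T^*$ gives $y_j\in Z$. ∎

Together these lemmas yield our main structural result.

**Theorem 1.** *Every $k\in\mathbb N^n$ belongs to a set $c+\{p_1,\dots,p_n\}^*$, with $c,p_i\in\mathbb N^n$ of norm at most $2^{s^{O(nd^2)}}$, on which membership in each of $S(A_1),\dots,S(A_q)$ is constant.*

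*Proof.* Decompose $k$ by Lemma 3, and let $\mu_i$ be the number given by Lemma 4 for $g_i$.

- If $\lambda_i<\Delta\mu_i$, put $\lambda_i'=\lambda_i$ and $p_i=0$.
- Otherwise, let $\lambda'_i$ be the least integer that is at least $\Delta\mu_i$ and congruent to $\lambda_i$ modulo $\mu_i$. Put $p_i=\mu_ig_i$.

Let $c=k_0+\sum_i\lambda_i'g_i$. Then $k\in c+\{p_1,\dots,p_n\}^*$. By Lemma 4, adding some $p_i$ to a point $y$ of this set does not change the basic sets that contain $\hat y$. By Lemma 1 and Proposition 1(a), it does not change membership in any $S(A_j)$.

The entries of $c$ and of the $p_i$ have $(N+1)^D(N+D)^{O(1)}=s^{O(nd^2)}$ bits. ∎

### C. Complexity

**Theorem 2.** *The four problems are $\Pi_2^{\mathrm{EXP}}$-complete. Hardness holds for $\bar w=(01)^*$.*

*Proof.* By Theorem 1, if a Boolean combination meets $\bar w$, then it contains some $f(c)$ where $c$ has exponentially many bits. Guess $c$. By Proposition 1(b) and (P1), each test $c\in S(A_i)$ is an NP query of exponential length. So nonemptiness is in $\mathrm{NEXP}^{\mathrm{NP}}$. Hardness is proved in Appendix D. ∎

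The restricted cases are handled through an intermediate problem. A *sieve* is a nondeterministic circuit $\theta$ whose inputs are two $r$-bit numbers. It *covers* an integer $x\ge1$ if it accepts $(p,\,x\bmod p)$ for some $p\in[1,2^r-1]$. The next two propositions are proved in Appendices B and C.

**Proposition 2.** *It is coNEXP-hard to decide whether a sieve covers every $x\ge1$.*

**Proposition 3.** *From a sieve one can compute in polynomial time:*

(a) *an MHPDA $A$ with $a^*\setminus L(A)=\{a^x: x\ge1\text{ is not covered}\}$;*

(b) *a 1-HPDA $A$ and a letter-bounded $\bar w$, with distinct letters, such that $\bar w\setminus L(A)=\{u_x:x\ge1\text{ is not covered}\}$ for certain words $u_x$ of length at least $x$.*

**Theorem 3.** *The four problems are coNEXP-complete for letter-bounded expressions, and also for automata with at most $d$ heads, for each fixed $d\ge1$. Hardness holds for $\bar w=a^*$, and it holds for one head with a letter-bounded expression.*

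*Proof.* In both cases, Proposition 1 defines each $S(A_i)$ by a disjunction of at most exponentially many existential formulas of polynomial size. Apply (P2) to each of them. The Boolean combination becomes a quantifier-free formula of exponential size, and (P1) applies. Hardness follows from Propositions 2 and 3. ∎

Intersecting the automaton of Proposition 3(b) with $\bar w$ gives the following.

**Corollary 1.** *Equivalence of context-free grammars that generate subsets of a given expression $a_1^*\cdots a_n^*$ is coNEXP-complete.*

We can also classify every fixed expression.

**Corollary 2.** *For fixed $\bar w$, the four problems are $\Pi_2^{\mathrm{EXP}}$-complete if some $w_i$ contains two different letters, and coNEXP-complete otherwise.*

*Proof.* In the first case, write $w_i=uv$, where $u$ and $v$ are nonempty and begin with different letters. Take an automaton for $(01)^*$, and let it read $u$ in place of $0$ and $v$ in place of $1$. It accepts $w_i^k$ iff the original accepts $(01)^k$. Add a branch accepting all words outside $w_i^*$, and apply Theorem 2.

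In the second case, hardness follows from Theorem 3 by reading $w_1$ in place of $a$ and accepting all words outside $w_1^*$. For the upper bound, $\bar w$ is a regular subset of a letter-bounded expression, so we add it to the Boolean combination as a conjunct. ∎

## V. Closure under Complement

We first show that MHPDAs can evaluate formulas whose witnesses fit on the tape.

**Lemma 5.** *Let $\varphi(k)=\exists y_1\cdots\exists y_h\,\psi$, where $\psi$ is quantifier-free with constants in unary. Suppose that whenever $\varphi(k)$ holds, it has a witness with all $y_j\le|f(k)|$. Then an MHPDA for $\{f(k):\varphi(k)\}$ can be computed in time polynomial in $|\varphi|+|\bar w|$.*

*Proof.* Use a master head, and for each occurrence of a variable in $\psi$, a *value head* and a *spare head*.

For $i=1,\dots,n$, repeat the following any number of times: the master head reads $w_i$, and all value heads of $k_i$ read one letter. Then the master head reads the endmarker. Next, for each $y_j$, advance all its value heads together by a guessed number of letters. The input is now known to be $f(k)$, of some length $\ell$. Each value head of a variable with value $v$ has $\ell-v$ letters left.

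To evaluate an atom, use the stack as an integer counter. For a summand $\alpha v$, run the spare head to the end, adding $\alpha$ per letter. Then run the value head to the end, subtracting $\alpha$ per letter. After adding the constant term, empty the counter to obtain its sign or residue.

Short-circuit evaluation of $\psi$ from left to right visits each atom at most once, and needs only one group of states per atom. ∎

**Remark 3.** If $f(k)$ is nonempty, such a formula can simulate a nondeterministic circuit, with one 0/1 variable per wire. It can also express $z=\lambda p$, where $p$ is given by 0/1 variables $e_1,\dots,e_t$, most significant first. As in [4], put $z_0=0$ and $z=z_t$, and require
$$(e_j=0\wedge z_j=2z_{j-1})\ \vee\ (e_j=1\wedge z_j=2z_{j-1}+\lambda)\qquad(1\le j\le t).$$
All $z_j$ are at most $z$.

**Theorem 4.** *Let $A$ be a $d$-HPDA and $s=|A|+|\bar w|$. An MHPDA for $\bar w\setminus L(A)$ can be computed in time $2^{s^{O(d)}}$. If $\bar w$ is letter-bounded, time $2^{s^{O(1)}}$ suffices.*

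*Proof.* Apply (P2) to the formulas of Proposition 1(b) or (c), negate their disjunction, and apply Lemma 5. Since $S(A)$ is the preimage of $L(A)$ under $f$, we have $f(\mathbb N^n\setminus S(A))=\bar w\setminus L(A)$. ∎

## VI. Optimality Questions

In the restricted cases, the exponential in Theorem 4 is unavoidable.

**Theorem 5.** *For every $r$ there are $A$ and a letter-bounded $\bar w$, of total size $r^{O(1)}$, such that every MHPDA for $\bar w\setminus L(A)$ has size $2^{\Omega(r)}$. One can require that $\bar w=a^*$, or alternatively that $A$ has one head.*

*Proof.* Apply Proposition 3 to the sieve that accepts $(p,\rho)$ iff $\rho\ne0$. The uncovered numbers are the positive multiples of $\mathrm{lcm}(1,\dots,2^r-1)$, which is $2^{\Omega(2^r)}$ by Chebyshev's estimate. So the complement is nonempty, and all its words have at least this length.

If $B$ accepts the complement, then by Proposition 1(c) and (P1) it accepts a word of length at most $2^{(|B|+|\bar w|)^{O(1)}}$. Hence $|B|\ge2^{\Omega(r)}$. ∎

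By Theorem 1, word lengths cannot give a second exponential in the general case. The answer there depends on circuit complexity. We use two functions.

- $\chi(s)$ is the worst-case size of a smallest MHPDA for $\bar w\setminus L(A)$, over all $A$ and $\bar w$ with $|A|+|\bar w|\le s$.
- $\tau(m)$ is the size of a smallest nondeterministic circuit that recognizes the unsatisfiable 3CNFs of order $m$.

**Theorem 6.** *There is a constant $c$ such that:*

(a) *$\chi(s)\le(m+\tau(m))^c$ for all $s\ge2$, where $m=2^{s^c}$;*

(b) *$\tau(m)\le\Bigl(\chi\bigl((n+\lceil\log m\rceil)^c\bigr)+2^{c(m\log m)/n}\Bigr)^c$ for all $2\le n\le m$.*

*Proof.* Part (b) is proved in Appendix E.

For (a), consider tuples $(b,p_1,\dots,p_n)$ of vectors within the norm bound of Theorem 1. By Proposition 1(b), the statement that $b+\{p_1,\dots,p_n\}^*$ meets $S(A)$ is an existential Presburger sentence of exponential size. By (P1) and the Cook–Levin theorem, a circuit of exponential size maps the bits of the tuple to a 3CNF that is satisfiable iff this statement holds. We pad the 3CNF to order $m$.

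Composing with a circuit for unsatisfiability gives a nondeterministic circuit $C$ of size $m^{O(1)}+\tau(m)$. It accepts exactly the tuples whose linear set is disjoint from $S(A)$. By Theorem 1,
$$k\notin S(A)\iff k=b+\textstyle\sum_i\lambda_ip_i\ \text{ for some tuple accepted by $C$ and some }\lambda\in\mathbb N^n .$$

Express the right-hand side as in Remark 3. We may take $\lambda_i=0$ whenever $p_i=0$. Then, for $k\ne0$, all witnesses are at most $\|k\|\le|f(k)|$. Treat $k=0$ by a separate disjunct, and apply Lemma 5. ∎

**Corollary 3.**

1. *If $\mathrm{coNP}\subseteq\mathrm{NP}/\mathrm{poly}$, then $\chi(s)\le2^{s^{O(1)}}$.*
2. *If $\chi(s)\le2^{s^{O(1)}}$, then $\tau(m)\le2^{m^{1-\varepsilon}}$ for some $\varepsilon>0$ and all large $m$.*
3. *Suppose that, for some constant $a\ge0$, we have $\tau(m)\ge2^{m/\log^am}$ for infinitely many $m$. Then $\chi(s)\ge2^{2^{s^\varepsilon}}$ for some $\varepsilon>0$ and infinitely many $s$.*

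*Proof.* In item 1, $\tau$ is polynomially bounded, and Theorem 6(a) applies.

For item 2, let $\chi(s)\le2^{s^b}$ for all large $s$. Use Theorem 6(b) with $n=\lceil m^{1/(2bc)}\rceil$.

For item 3, use Theorem 6(b) with $n=\lceil\log^{a+2}m\rceil$. For infinitely many $m$, and $s=(\log m)^{O(1)}$, we obtain
$$\chi(s)\ge2^{m/(c\log^am)}-2^{cm/\log^{a+1}m}\ge2^{\sqrt m}.\qquad∎$$

The hardness assumptions in items 2 and 3 are unproved. Denying the conclusion of item 2 is a nondeterministic, nonuniform analogue of the Satisfiability Hypothesis of Stearns and Hunt [14]. We avoid assuming $\tau(m)\ge2^{\Omega(m)}$, because the exponential time hypothesis has recently been reported false. The reported algorithms save logarithmic factors in the exponent [15], [16], which is compatible with both assumptions.

## VII. Applications to Verification

In [1], the executions of recursive multithreaded programs, recursive counter machines and communicating finite-state machines are described by intersections of polynomial-size automata with at most two heads. By Theorem 3, checking any of these models against a Boolean combination of context-free specifications, modulo a bounded expression, is in coNEXP.

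The problem is coNEXP-hard already for a single positive context-free specification and a system that allows every sequence of actions. By contrast, bounded control-state reachability for these models is in NP [1].

## VIII. Conclusions

Modulo bounded expressions, Boolean combinations of MHPDAs have a $\Pi_2^{\mathrm{EXP}}$-complete emptiness problem. It becomes coNEXP-complete for letter-bounded expressions and for any fixed number of heads. Neither complementation bound of [1] is tight. In the restricted cases the cost is exactly one exponential, up to the polynomial in the exponent.

In the general case, our doubly exponential lower bound is conditional. Corollary 3 shows that an unconditional answer in either direction would have major consequences in complexity theory. We have not addressed the other question of [1], which asks for more expressive perfect models.

## Appendix: Missing Proofs

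### A. Subset sums

We recall the textbook reduction from a 3CNF of order $m$ to subset sum. Numbers have $2m$ octal digits, one for each variable and one for each clause.

- The *item* of a literal has digit 1 at its variable. At each clause, its digit is the number of occurrences of the literal in that clause.
- Each clause has two *slack items*, with digit 1 at that clause.
- The *target* $t$ has digit 1 at each variable and digit 3 at each clause.

All other digits are zero. Over all items, each digit sums to at most 5. So there are no carries, and the sum of all items is below $8^{2m}$. A set of literal items can be completed by slack items to the sum $t$ iff it is a satisfying assignment.

### B. Proposition 2

Take a succinct 3CNF of order $m$. By Ingham's theorem [17], there is a constant $i_0$ such that, for all $i\ge0$, some prime $\pi$ satisfies $(i+i_0)^3\le\pi<(i+i_0+1)^3$. Every such prime *names* the variable $v_i$. On a number $y$, the prime $\pi$ *votes* true if $\pi\mid y$, and false otherwise.

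Choose the least $r$ with $2^r>(m+i_0)^9$. The sieve accepts $(p,\rho)$ if there are prime divisors of $p$ whose votes on $\rho$ exhibit one of two faults:

- two of them name the same variable and disagree; or
- three of them, not necessarily distinct, name the variables of a clause and falsify it.

This is an NP condition, so the sieve can be built in polynomial time.

A prime divisor of $p$ votes on $x\bmod p$ as it does on $x$, and a product of at most three naming primes is below $2^r$. So $x$ is uncovered iff the votes on $x$ are consistent and form a satisfying assignment. Every assignment arises in this way, by taking $x$ to be the product of all primes that name true variables. Hence every $x\ge1$ is covered iff the formula is unsatisfiable. ∎

### C. Proposition 3

(a) Apply Lemma 5 and Remark 3 to the following formula: either $k=0$, or $k=\lambda p+\rho$ for some $\lambda$ and some bit strings $p,\rho$ such that $\rho<p$ and $\theta$ accepts $(p,\rho)$. The test $\rho<p$ is made part of the circuit. For $k\ge1$, all witnesses are at most $k$.

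(b) With one head we cannot multiply by a guessed $p$ in this way. Instead we replace $p$ by a multiple of a special form, which can be handled by one counter.

*Special moduli.* Let $\pi_1,\dots,\pi_r$ be the first $r$ primes, and let $\Pi$ be their product. For $e\in\{0,1\}^r$, put $\pi^e=\prod_i\pi_i^{e_i}$. Let $R(e,e',\rho)$ state that

- $q=\pi^e-\pi^{e'}$ satisfies $0\le\rho<q$; and
- $\theta$ accepts $(p,\,\rho\bmod p)$ for some divisor $p<2^r$ of $q$.

The $2^r$ numbers $\pi^e$ are distinct. By the pigeonhole principle, every $p\in[1,2^r-1]$ divides a positive difference of two of them. Hence $x\ge1$ is covered iff
$$x=\lambda(\pi^e-\pi^{e'})+\rho\quad\text{for some }\lambda\in\mathbb N\text{ and some }e,e',\rho\text{ with }R(e,e',\rho). \tag{3}$$

Since $R$ is an NP predicate, there is a 3CNF of polynomial order $m$ whose satisfying assignments, projected to the bits of $e,e',\rho$, are exactly the triples in $R$. Take its items and target $t$ from Appendix A, and let $K=8^{2m}$.

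*The words.* Let $\bar w=b^*a_0^*a_1^*\cdots a_{4r+1}^*$. For $x\ge1$, put $\ell=\Pi x$ and
$$u_x=b^x\;a_0^{K(\ell+x)+t}\;a_1^{\ell}\cdots a_{4r+1}^{\ell}.$$

One branch of $A$ accepts exactly those words of $\bar w$ that are not of this form. It accepts if there is no $b$. Otherwise it pushes $b^x$, guesses a block, and checks that the length of this block differs from the prescribed affine function of $x$. By Remark 2, this branch has polynomial size.

*The main branch.* This branch skips $b^x$ and proceeds in three stages. In each stage it must exhaust the current block exactly.

1. On the block of $a_0$, it first pushes a guessed number $y$ of symbols $Y$, reading $K$ letters for each.

   It then chooses one literal item per variable and some slack items. For each chosen item, it reads as many letters as the value of the item. Whenever bit $j$ of $\rho$ is chosen to be 1, it reads $K2^j$ further letters. It pushes the chosen bits of $e,e'$, processing the variables in such an order that these bits will be popped as $e_1,\dots,e_r,e'_1,\dots,e'_r$.

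   Finally it pushes a guessed number $c_0$ of symbols $Z$, reading $K$ letters for each.

   The chosen items sum to less than $K$. So the block is exhausted iff they sum to $t$ and
$$y+c_0+\rho=\ell+x. \tag{4}$$
   In particular, $R(e,e',\rho)$ holds.

2. For $j=1,\dots,2r$, it transforms the number $c_{j-1}$ of symbols $Z$ into $c_j$.

   On the block of $a_{2j-1}$, it pops all symbols $Z$, reading one letter for each. It pops the next bit into its finite control. It then pushes one $Z$ for each remaining letter.

   On the block of $a_{2j}$, it pops these $\ell-c_{j-1}$ symbols, reading one letter for each. Exactly $c_{j-1}$ letters remain. If $j\le r$, it pushes one $Z$ for every $\pi_j^{e_j}$ of these letters. If $j>r$, it pushes $\pi_{j-r}^{e'_{j-r}}$ symbols $Z$ for each letter.

   With $\lambda=c_r$, this forces $c_0=\lambda\pi^e$ and $c_{2r}=\lambda\pi^{e'}$.

3. On the last block, it pops all symbols $Z$ and $Y$, reading one letter for each. This checks that
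$$y+c_{2r}=\ell. \tag{5}$$

Subtracting (5) from (4) gives (3). Conversely, suppose that (3) holds. Then $\lambda\le x$, so all intended values $c_j$ are at most $\lambda\Pi\le\ell$. The choices $c_0=\lambda\pi^e$ and $y=\ell-\lambda\pi^{e'}$ then give an accepting run.

So $A$ accepts $u_x$ iff $x$ is covered. By Remark 2, $A$ has polynomial size. ∎

### D. Hardness in Theorem 2

A *program* has a finite nondeterministic control, a stack, Boolean registers, and instructions $\mathsf{tick}_1,\dots,\mathsf{tick}_n$. The *output* of a complete run is the vector that counts its ticks.

Following [1], an MHPDA can store each register in a head that stands on a factor $(01)^h$. The value of the register is the next letter. To test it, the head reads two letters. To set it, the head reads one letter, and a second one if necessary. So a program step moves a register head by at most two letters.

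**Lemma 6.** *Let a circuit $\gamma$ describe vectors $z_i\in\mathbb N^n$, for $i<2^r$, by mapping $(i,j,e)$ to bit $e<2^r$ of component $j$ of $z_i$. One can compute in time polynomial in $|\gamma|+n$:*

- *a program whose outputs are exactly the subset sums of the $z_i$; and*
- *a number $W\le4^r(|\gamma|+n)^{O(1)}$ such that every complete run with $h$ ticks has at most $(h+1)W$ steps.*

*For a single vector, there is likewise a deterministic program that outputs it.*

*Proof.* The program loops over $i$ and guesses whether to include $z_i$. If so, it loops over $j$ and $e$ and evaluates $\gamma(i,j,e)$, using one register per gate. For each bit equal to 1, it calls $\mathrm{Pow}(e)$.

Here $\mathrm{Pow}(0)$ executes $\mathsf{tick}_j$, and $\mathrm{Pow}(e+1)$ calls $\mathrm{Pow}(e)$ twice. The arguments are kept in binary on the stack. Thus $\mathrm{Pow}(e)$ executes $2^e$ ticks.

A stretch without ticks contains $O(n4^r)$ loop iterations, calls and returns, each taking polynomially many steps. This gives $W$. For the deterministic version, omit the guess. ∎

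Take an instance of the extension problem, of order $m$, with the items and target $t$ of Appendix A. Let $h=m/2$. Multiply every item by $2^h$. Then, for each $i<h$, add $2^i$ to the item of the positive literal $v_i$. Put $K_0=2^ht$ and $K_1=2^h(t+1)$.

For $0\le x<2^h$, the number $K_0+x$ is a subset sum iff the assignment given by the bits of $x$ has a satisfying extension. The bits of the items, of $K_0$ and of $K_1$ are computed by circuits of polynomial size. (Adding 1 to $t$ changes only its last octal digit.)

Lemma 6, with $n=1$, gives a program for the subset sums and deterministic programs for $K_0$ and $K_1$. Let $W$ be a bound valid for all three.

The automaton $A$ simulates these programs on input $(01)^k$. A tick advances a main head by $4W$ letters, using Remark 2. Let $y=\lfloor k/(2W)\rfloor$ be the number of ticks that fit on the tape.

In a complete run with $j\ge1$ ticks, each register head reads at most $2(j+1)W\le4Wj$ letters. So this run can be simulated without any head reading the endmarker iff $j\le y$.

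The automaton has three branches.

1. Run the program for $K_0$, and accept if some head reads the endmarker before the program finishes. This accepts iff $y<K_0$.
2. Run the program for $K_1$, and accept if it finishes with no head reading the endmarker. This accepts iff $y\ge K_1$.
3. Run the subset-sum program. Accept if it finishes with no head reading the endmarker, and one further tick runs into the endmarker. For $y\ge1$, this accepts iff $y$ is a subset sum.

So $A$ rejects $(01)^k$ iff $K_0\le y<K_1$ and $y$ is not a subset sum. Such a $k$ exists iff the instance of the extension problem is positive. ∎

### E. Theorem 6(b)

We construct items that depend only on $m$. The formula appears only in the target.

*Items.* Give each triple $\kappa$ of literals a distinct code in $[U,2U-1]$, where $U=m^{O(1)}$ is a power of two. Use $3m$ digits, one for each clause position $j$ and one for each literal $\lambda$. There are two kinds of items, and all digits not mentioned are zero.

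- For each position $j$, triple $\kappa$ and literal $\lambda$ of $\kappa$, the item $(j,\kappa,\lambda)$ has the code of $\kappa$ in digit $j$, and 1 in digit $\lambda$.
- For each literal $\lambda$ and $i\in[0,m]$, the item $(\lambda,i)$ has $i$ in digit $\lambda$, and $m$ in the digit of the opposite literal $\bar\lambda$.

The base is a power of two, of size $m^{O(1)}$, that exceeds the total of each digit over all items. So there are no carries. The target of a formula $\phi=(\kappa_1,\dots,\kappa_m)$ has the code of $\kappa_j$ in digit $j$, and $m$ in every literal digit.

*The target is a subset sum iff $\phi$ is satisfiable.* Given a satisfying assignment, choose a true literal $\lambda_j$ of each $\kappa_j$ and take the item $(j,\kappa_j,\lambda_j)$. For each true literal $\lambda$, take the item $(\lambda,\,m-|\{j:\lambda_j=\lambda\}|)$. These items sum to the target.

Conversely, suppose that a subset sums to the target. Since codes lie in $[U,2U-1]$, the subset contains exactly one item of the first kind for each $j$, and this item has the form $(j,\kappa_j,\lambda_j)$. These items contribute $m$ in total to the literal digits. The two digits of any variable must total $2m$, so the subset contains an item $(\lambda,i)$ for a literal $\lambda$ of that variable. This item fills digit $\bar\lambda$, so no $\lambda_j$ equals $\bar\lambda$. Thus the $\lambda_j$ contain no opposite pair, and $\phi$ is satisfiable.

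*The automaton.* Split the digits into $n$ groups of at most $\lceil3m/n\rceil$ digits. The items become vectors in $\mathbb N^n$. The target becomes a vector $k$ with $\|k\|\le2^{O((m\log m)/n)}$.

The items are described by a circuit of size $(\log m)^{O(1)}$, with $r=O(\log m)$; unused indices describe the zero vector. Lemma 6 gives a program with $W=m^{O(1)}$.

Let $\bar w=(01)^*a_1^*\cdots a_n^*$. The automaton $A$ simulates the program, keeping the registers on the first block. It has one further head for each $j$. Before the simulation, this head reads only letters of earlier blocks. During the simulation, it reads one $a_j$ for each $\mathsf{tick}_j$. Afterwards, it reads only letters of later blocks and the endmarker. So in an accepting run, the number of instructions $\mathsf{tick}_j$ equals the length of the block of $a_j$.

We have $|A|+|\bar w|\le(n+\log m)^{O(1)}$. Put
$$u_\phi=(01)^{(k_1+\dots+k_n+1)W}\,a_1^{k_1}\cdots a_n^{k_n}.$$
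The first block is long enough for every run with output $k$. Hence $A$ accepts $u_\phi$ iff $\phi$ is satisfiable. Since $n\le m$, all the words $u_\phi$ have length at most some $\ell=2^{O((m\log m)/n)}$, and they can be computed from $\phi$ in time $\ell^{O(1)}$.

*The circuit.* Let $B$ be a smallest MHPDA for $\bar w\setminus L(A)$. Then $\phi$ is unsatisfiable iff $u_\phi\in L(B)$. By Remark 1, with $B$ hard-wired, this is decided by a nondeterministic circuit of size $(|B|+\ell)^{O(1)}$. Since $|B|\le\chi\bigl((n+\lceil\log m\rceil)^{O(1)}\bigr)$, the bound follows. ∎
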